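\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\defect}{def}
\newcommand{\Fb}{{\breve F}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Acal}{{\mathcal A}}

\title[ADLV with Iwahori level structure]{On the dimension of affine
Deligne--Lusztig varieties with Iwahori level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the dimension of the affine Deligne--Lusztig
variety $X(\mu,b)$ with Iwahori level structure for $\GL_n$ and $\GSp_{2g}$,
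for every minuscule $\mu$ and every $b$. As an application, we obtain the
dimension of every Newton stratum of the Siegel modular variety with Iwahori
level at $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field with uniformiser $t$. We write $\Fb$
for the completed maximal unramified extension, $\FF$ for its residue field and
$\sigma$ for the Frobenius. Let $G$ be a split reductive group over $F$ and
$I\subset G(\Fb)$ the standard Iwahori subgroup. To $b\in G(\Fb)$ and a
cocharacter $\mu$ with admissible set $\Adm(\mu)$ one attaches the affine
Deligne--Lusztig variety
\[
 X(\mu,b)=\{\gamma I\mid \gamma^{-1}b\sigma(\gamma)\in I\Adm(\mu)I\}
 =\bigcup_{w\in\Adm(\mu)}X_w(b).
\]
It is non-empty exactly when the $\sigma$-conjugacy class $[b]$ lies in the
Kottwitz set $B(G,\mu)$ \cite[Thm.~A]{HeKR}.

For a very special parahoric subgroup in place of $I$, the first part of
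Hamacher's main theorem \cite[Thm.~1.1]{Ham} says that the dimension is
\[
 d_G(\mu,b)=\langle\rho,\mu-\nu_b\rangle-\tfrac12\defect(b),
\]
where $\nu_b$ is the Newton point and $\defect(b)$ the defect. The question for
other levels is left open there. At Iwahori level, He and Yu \cite{HY} found a
formula for sufficiently large regular $\mu$. This excludes the minuscule
cocharacters, which are the ones attached to Shimura varieties. Schremmer and
Viehmann \cite{SV} treat some small cocharacters of $\GL_n$. In the Siegel
case, G\"ortz and Yu \cite{GY} proved that the supersingular locus has
dimension $g^2/2$ for even $g$, and dimension between $g(g-1)/2$ and
$(g^2-1)/2$ for odd $g$. Hamacher \cite{HamP} computed the dimensions of the
$p$-rank strata.

We answer the question for all $b$ in the two cases that correspond to chains
of $p$-divisible groups without and with a polarisation. From now on, either
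$G=\GL_n$ and $\mu=(1^d,0^{n-d})$, or $G=\GSp_n$ with $n=2g$ and
$\mu=(1^g,0^g)$.

Decompose the isocrystal of $b$ into simple summands of height $n_i$ and slope
$d_i/n_i$. Put $c_i=n_i-d_i$ and $a_i=\min(c_i,d_i)$. Whenever $a_i>0$, write
$n_i$ as a sum of $a_i$ integers which differ by at most one. Let $\pi^-$ be
the multiset of all integers obtained in this way from the summands of slope
$\le\frac12$. Let $\pi^+$ be the one obtained from the remaining summands, and
put $\pi=\pi^-\sqcup\pi^+$. For $\GSp_{2g}$ the multiset $\pi$ consists of
pairs $m_1,m_1,\dots,m_r,m_r$ with $m_1\ge\dots\ge m_r$, and of
$\iota\in\{0,1\}$ further elements equal to $2$.

\begin{thm}\label{thm-main}
For every $[b]\in B(G,\mu)$ we have
\[
 \dim X(\mu,b)=\langle\rho,\mu-\nu_b\rangle-\tfrac12\defect(b)+\varepsilon(b),
\]
where $\varepsilon(b)$ is given as follows.
\begin{enumerate}
\item If $G=\GL_n$, then
\[
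 \varepsilon(b)=\binom{\#\pi^-}{2}+\binom{\#\pi^+}{2}
 +\sum_{m\in\pi^-,\ m'\in\pi^+}\bigl(\min(m,m')-1\bigr).
\]
\item If $G=\GSp_{2g}$, then
\[
 \varepsilon(b)=\sum_{i=1}^r\bigl((i-1)m_i+\lfloor m_i/2\rfloor\bigr)
 +\iota\cdot\#\{i\mid m_i>2\}.
\]
\end{enumerate}
\end{thm}

For basic $b$ the dimension is $\frac12(nd-n-d+\gcd(n,d))$ if $G=\GL_n$ and
$d\le n/2$, and it is $g\lfloor g/2\rfloor$ if $G=\GSp_{2g}$. For the slopes
$\frac25,\frac35$ we have $\pi^-=\pi^+=\{3,2\}$. The dimension is then $6+7$
for $\GL_{10}$ and $4+4$ for $\GSp_{10}$. The dimensions of the Newton strata
in the Siegel modular variety follow (Corollary~\ref{cor-Siegel}). We do not
treat other groups, and we do not count irreducible components.

We call $b$ a \emph{staircase} element if all $a_i\le1$, that is, if all its
slopes have the form $1/m$ or $1-1/m$. Put
\[
 \delta(b)=\dim X(\mu,b)-d_G(\mu,b).
\]
The main step is to show that if $b$ is not staircase, then
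$\delta(b)\le\delta(b')$ for some $[b']>[b]$. In section~\ref{sect-Levi} we
prove this under the assumption that some top-dimensional family of lattice
chains induces non-minimal chains on a simple summand. This uses the fibration
over a Levi subgroup due to G\"ortz, Haines, Kottwitz and Reuman
\cite{GHKR,GHKR2}, as does \cite{Ham}. In section~\ref{sect-layer} we produce
such a family by moving one member of a flag at a time, a device familiar from
Springer fibres \cite{Spa}. In section~\ref{sect-stair} we bound the dimension
for staircase $b$ by an inequality of Brion \cite{Bri}. The lower bound in
section~\ref{sect-lower} combines an explicit construction with the purity
argument of de Jong and Oort \cite{dJO}, used as in \cite{MV}.

\section{Group theoretical background}

\subsection{}\label{ssect-facts}
The dimension of $X_w(b)$ is determined by the Iwahori--Weyl group
(\cite[\S6]{HeAnn}, \cite[Thm.~2.23]{HeCDM}). We may therefore assume that $F$
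has equal characteristic. All varieties are taken up to perfection. We use the
following results, with dimensions in $G(\Fb)$ normalised by $\dim I=0$.
\begin{enumerate}
\item[(a)] $\dim X_w(b)=\dim(IwI\cap[b])-\langle2\rho,\nu_b\rangle$
\cite[Thm.~2.23]{HeCDM}.
\item[(b)] Let $[b']$ be the generic class of $IwI$ and let $[b]\le[b']$. Then
$[b]$ meets $\overline{IwI}$ \cite[Thms.~2.1 and 3.1]{HeKR}.
\item[(c)] In an irreducible family, the complement of the generic Newton
stratum is empty or of pure codimension one \cite[\S7]{HV}. The maximal length
of a chain in $B(G)$ from $[b]$ to $[b']\ge[b]$ is
\[
 \ell(b,b')=\langle\rho,\nu_{b'}-\nu_b\rangle
 +\tfrac12(\defect(b)-\defect(b'))
\]
(\cite[Thm.~7.4]{Chai}, in the form used in \cite[\S3]{MV}).
\item[(d)] (\cite[\S\S3--6]{HeAnn}.) Conjugating $w$ by a simple reflection
without changing its length does not change $\dim X_w(b)$. If $w$ is not of
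minimal length in its conjugacy class, then after finitely many such steps
there is a simple reflection $s$ with $\ell(sws)=\ell(w)-2$. In that case
\[
 \dim X_w(b)=1+\max\bigl(\dim X_{sw}(b),\dim X_{sws}(b)\bigr).
\]
If $w$ has minimal length, then $IwI$ lies in a single class. If this class is
superbasic, then $\ell(w)=0$.
\end{enumerate}

\subsection{}\label{ssect-lattices}
Let $N=\Fb^n$, $\Phi=b\sigma$ and $V=t\Phi^{-1}$. In the symplectic case
$\langle\Phi y,y'\rangle=\sigma\langle y,Vy'\rangle$. For a lattice $L$ we put
\[
 \mm L=\Phi L+VL,\qquad \mm^{-1}L=\Phi^{-1}L\cap V^{-1}L,
\]
and we use the same notation in subquotients of $N$.

By a \emph{chain} we mean a sequence of lattices
$\Lambda_i\supsetneq\Lambda_{i+1}$ ($i\in\ZZ$), stable under $\Phi$ and $V$,
with $\Lambda_{i+n}=t\Lambda_i$. In the symplectic case we also require
$\Lambda_i^\vee=\Lambda_{-i}$. By \cite{KR}, $X(\mu,b)$ is the variety of
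chains for $\GL_n$. For $\GSp_{2g}$ it is a disjoint union of copies of this
variety, which differ by a shift of the index.

Every lattice stable under $\Phi$ and $V$ is the direct sum of its parts of
slope $0$, of slopes in $(0,1)$ and of slope $1$. The first and the last part
vary in discrete sets. Hence removing the slopes $0$ and $1$ does not change
$\dim X(\mu,b)$. It does not change $d_G(\mu,b)$ either.

Let $N_0$ be a simple isocrystal with invariants $n_0,d_0,c_0,a_0$. We call a
chain in $N_0$ \emph{minimal} if $\Phi\Lambda_i=\Lambda_{i+d_0}$ for all $i$.
In this case $\mm\Lambda_i=\Lambda_{i+a_0}$. The minimal chains form the
affine Deligne--Lusztig variety of an element of length zero, which is
discrete. If $a_0\le1$, then every chain is minimal. For example, if $d_0=1$,
then $\Phi$ is topologically nilpotent and hence vanishes on the line
$\Lambda_i/\Lambda_{i+1}$.

\subsection{}\label{ssect-hull}
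Write $z^+=\max(z,0)$. For $j\ge2$ put
\[
 h_j(b)=\sum_i(n_i-jd_i)^+,\qquad h_j^*(b)=\sum_i(n_i-jc_i)^+ .
\]
In $B(G,\mu)$ we have $[b]\le[b']$ if and only if the convex functions
$\Theta_b(\theta)=\sum_i(n_i\theta-d_i)^+$ satisfy $\Theta_b\le\Theta_{b'}$ on
$[0,1]$. They agree at $0$ and $1$. If $b'$ is staircase, then $\Theta_{b'}$
has breaks only at points $1/j$ and $1-1/j$. So for staircase $b'$
\begin{equation}\label{eq-order}
 [b]\le[b']\iff h_j(b)\le h_j(b')\text{ and }h_j^*(b)\le h_j^*(b')
 \text{ for all }j\ge2 .
\end{equation}

Let $\hat b$ have the same summands of slope $0$ and $1$ as $b$, one summand of
slope $1/m$ for each $m\in\pi^-$, and one of slope $1-1/m$ for each
$m\in\pi^+$. Then $h_j(\hat b)=h_j(b)$ and $h_j^*(\hat b)=h_j^*(b)$. Thus
$[\hat b]$ is the smallest staircase class above $[b]$. Moreover
$\varepsilon(\hat b)=\varepsilon(b)$, because moving a $2$ from $\pi^+$ to
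$\pi^-$ does not affect the formulas.

\section{Reduction to a Levi subgroup}\label{sect-Levi}

\subsection{}
Let $P=MU$ be a semistandard parabolic subgroup and let $b\in M(\Fb)$. Denote
by $\nu$ the $M$-dominant Newton point of $b$. The affine flag variety is the
union of finitely many orbits $P(\Fb)vI/I$, with $v$ in the finite Weyl group.
Fix $v$ and put
\[
 I_v=vIv^{-1},\qquad I_M=I_v\cap M(\Fb),\qquad \Acal=vI\Adm(\mu)Iv^{-1}.
\]
For $y$ in the Iwahori--Weyl group of $M$, let $X_{v,y}(b)\subset X(\mu,b)$ be
the set of points $\gamma uvI$ with $\gamma\in M(\Fb)$, $u\in U(\Fb)$ and
$\gamma^{-1}b\sigma(\gamma)\in I_MyI_M$. So $y$ records the relative positions
of the chains induced on the graded pieces of the flag defined by $P$. Finitely
many of these sets cover $X(\mu,b)$. Put
\[
 Z_{v,y}=\bigl(U(\Fb)\cap y^{-1}\Acal\bigr)/\bigl(U(\Fb)\cap I_v\bigr).
\]

\begin{prop}[cf.\ {\cite[\S5]{GHKR}, \cite[\S11]{GHKR2}}]\label{prop-Levi}
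With $\alpha$ running over the roots of $U$, we have
\[
 \dim X_{v,y}(b)=\dim X_y^M(b)+\dim Z_{v,y}
 -\sum_\alpha\langle\alpha,\nu\rangle^+ .
\]
\end{prop}

\begin{proof}
Let $\gamma I_M\in X^M_y(b)$ and $b_1=\gamma^{-1}b\sigma(\gamma)$. Consider the
map $f(u)=u^{-1}b_1\sigma(u)b_1^{-1}$ on $U(\Fb)$. The fibre of
$X_{v,y}(b)\to X_y^M(b)$ over $\gamma I_M$ is the quotient of
$f^{-1}(U(\Fb)\cap\Acal b_1^{-1})$ by $U(\Fb)\cap I_v$. By
\cite[Prop.~5.3.2]{GHKR}, $f$ is surjective, and taking the preimage of an
admissible set adds $\sum\min(0,\langle\alpha,\nu\rangle)$ to its dimension.
The set $U(\Fb)\cap\Acal b_1^{-1}$ is $I_M$-conjugate to
$y(U(\Fb)\cap y^{-1}\Acal)y^{-1}$. Finally, conjugation by $y$ lowers
dimensions by $\sum\langle\alpha,\nu\rangle$ \cite[(5.3.3)]{GHKR}.
\end{proof}

\begin{lem}\label{lem-tree}
Let $b_0\in\GL_{n_0}(\Fb)$ be superbasic. Suppose that $X_y(b_0)\ne\emptyset$
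and $\ell(y)>0$. Then $\dim X_y(b_0')\ge\dim X_y(b_0)$ for some non-basic
$b_0'$.
\end{lem}

\begin{proof}
Applying \ref{ssect-facts}(d) repeatedly gives a finite binary tree with root
$y$ whose leaves have minimal length. Suppose that the path to a leaf has $i$
steps $w\mapsto sw$ and $j$ steps $w\mapsto sws$. Attach to this leaf the
polynomial $(1-T)^iT^j$, whose degree is the depth of the leaf. These
polynomials add up to $1$.

The dimension $D$ of $X_y(b_0)$ is the largest depth of a leaf of length zero,
and $D>0$ because $\ell(y)>0$. All leaves of length zero have
$i\equiv\ell(y)\pmod2$, so their contributions to the coefficient of $T^D$ have
the same sign. As this coefficient vanishes, some leaf of positive length has
depth at least $D$. Its class $[b_0']$ has the required properties.
\end{proof}

\begin{prop}\label{prop-raise}
Let $N_0$ be a simple quotient of $N$ if $G=\GL_n$, and a simple isotropic
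subisocrystal if $G=\GSp_{2g}$. Suppose that the chains which induce a
non-minimal chain on $N_0$ form a set of dimension $\dim X(\mu,b)$. Then
$\delta(b)\le\delta(b')$ for some $[b']>[b]$ in $B(G,\mu)$.
\end{prop}

\begin{proof}
After $\sigma$-conjugation, $N_0$ defines a semistandard parabolic subgroup
with $M=\GL_{n_0}\times G_1$, and $b=(b_0,b_1)\in M(\Fb)$. By assumption
$\dim X(\mu,b)=\dim X_{v,y}(b)$ for some $v$ and some $y=(y_0,y_1)$ with
$\ell(y_0)>0$. We have
\[
 \sum_\alpha\langle\alpha,\nu\rangle^+
 =\tfrac12\sum_\alpha\langle\alpha,\nu\rangle
 +\langle\rho,\nu_b\rangle-\langle\rho_M,\nu\rangle ,
\]
and the first term on the right depends only on $y$. The defects of $b$ in $M$
and in $G$ agree. So Proposition~\ref{prop-Levi} gives
\begin{equation}\label{eq-excess}
 \dim X_{v,y}(b)-d_G(\mu,b)=\dim X_{y_0}(b_0)
 +\langle\rho_0,\nu_{b_0}\rangle+\tfrac12\defect(b_0)+C,
\end{equation}
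where $\rho_0$ belongs to $\GL_{n_0}$ and $C$ does not depend on $b_0$.

Choose $b_0'$ by Lemma~\ref{lem-tree} and put $b'=(b_0',b_1)$. Then $[b']>[b]$
and $X(\mu,b')\neq\emptyset$. Let $b_0'$ have $s$ simple summands, with
invariants $n_i',d_i'$. Their slopes are not all equal, so
\[
 \langle2\rho_0,\nu_{b_0'}\rangle=\sum_{i<j}|d_i'n_j'-d_j'n_i'|\ge s-1
 =\defect(b_0)-\defect(b_0').
\]
Hence \eqref{eq-excess} does not decrease when $b$ is replaced by $b'$.
\end{proof}

\section{Reduction to staircase elements}\label{sect-layer}

In this section we prove the following statement.

\begin{prop}\label{prop-A}
If $b$ is not staircase, then $\delta(b)\le\delta(b')$ for some $[b']>[b]$ in
$B(G,\mu)$.
\end{prop}

By \ref{ssect-lattices} we may assume that all slopes lie in $(0,1)$. Every
chain then satisfies $\mm\Lambda_i\subset\Lambda_{i+1}$.

\subsection{}
Put $h=n$ for $\GL_n$ and $h=g$ for $\GSp_{2g}$. A \emph{layering} is a
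sequence of lattices $L_0\supset\dots\supset L_h$ with
$\mm L_k\subset L_{k+1}$, such that
\[
 L_h=tL_0\quad\text{for }\GL_n,\qquad
 L_0=L_0^\vee\text{ and }L_h=tL_h^\vee\quad\text{for }\GSp_{2g}.
\]
We extend it to all $k\in\ZZ$ by $L_{k+h}=tL_k$ in the first case, and by
$L_{-k}=L_k^\vee$ and $L_{k+2h}=tL_k$ in the second. The $k$-th \emph{layer} is
$L_k/L_{k+1}$. Its dimension $l_k$ may be zero.

A \emph{family} is an irreducible constructible set $Y$ of layerings on which
the $l_k$ are constant. We shrink $Y$ to a dense subset whenever convenient.
Its \emph{weight} is
\[
 \operatorname{wt}(Y)=\dim Y+\sum_{k=0}^{h-1}\binom{l_k}{2}.
\]
Every choice of complete flags in the layers $0,\dots,h-1$ refines a layering
to a chain. Hence $\operatorname{wt}(Y)$ is the dimension of a set of chains,
and $\operatorname{wt}(Y)\le\dim X(\mu,b)$. Equality occurs, since chains are
themselves layerings. We call $Y$ \emph{extremal} if equality holds and if,
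subject to this, $\sum_{k=0}^{h-1}l_k^2$ is as large as possible.

\begin{lem}\label{lem-slide}
Let $Y$ be extremal and $0<k<h$.
\begin{enumerate}
\item If $l_{k-1}\ge l_k$, then $L_k=\mm L_{k-1}+L_{k+1}$ for a general member
of $Y$. If $l_{k-1}\le l_k$, then $L_k=\mm^{-1}L_{k+1}\cap L_{k-1}$ for a
general member.
\item If $k\ge2$ and $l_{k-2}\ge l_{k-1}<l_k$, then there is an extremal family
in which $l_{k-1}$ and $l_k$ are interchanged and the other $l_i$ with
$0\le i<h$ are unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R=\mm L_{k-1}+L_{k+1}$ and $S=\mm^{-1}L_{k+1}\cap L_{k-1}$. Let
$\alpha,u,u',\beta$ be the generic dimensions of the successive quotients in
\[
 L_{k-1}\supset S\supset L_k\supset R\supset L_{k+1}.
\]
Thus $l_{k-1}=\alpha+u$ and $l_k=u'+\beta$. Replacing $L_k$ by $R$ or by $S$
gives families $Y^R$ and $Y^S$. When the other lattices are fixed, $L_k$ lies
in a Grassmannian of dimension $uu'$. So both families have dimension at least
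$\dim Y-uu'$. Expanding the binomial coefficients, we get
\begin{equation}\label{eq-slide}
\begin{split}
 0&\ge\operatorname{wt}(Y^R)-\operatorname{wt}(Y)\ge u'(\alpha-\beta),\\
 0&\ge\operatorname{wt}(Y^S)-\operatorname{wt}(Y)\ge u(\beta-\alpha).
\end{split}
\end{equation}

(1) Let $l_{k-1}\ge l_k$ and suppose that $u'>0$. Then $\alpha\le\beta$ by
\eqref{eq-slide}. This gives $u\ge u'>0$ and therefore $\alpha=\beta$. So $Y^R$
has maximal weight, and its value of $\sum l_i^2$ exceeds that of $Y$ by
$2uu'$. This is a contradiction. The second assertion follows in the same way,
using $Y^S$.

(2) By (1) we have $u=0$ and $L_{k-1}=\mm L_{k-2}+L_k$. So $L_{k-1}/L_k$ has a
basis of $\alpha$ vectors, each of which comes from $\Phi L_{k-2}$ or from
$VL_{k-2}$. Since $\Phi V=t$ and $tL_{k-2}\subset L_{k+1}$, each of them is
mapped into $L_{k+1}$ by one of the two operators. Hence $\beta\le\alpha$, and
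$u'=l_k-\beta>0$. Now \eqref{eq-slide} shows that $\alpha=\beta$ and that $Y^R$
has maximal weight. Its layers $k-1$ and $k$ have dimensions $l_k$ and
$l_{k-1}$.
\end{proof}

In the symplectic case we need a second move, which passes across the self-dual
lattice $L_h$.

\begin{lem}\label{lem-push}
Let $G=\GSp_{2g}$ and let $Y$ be extremal. Suppose that $2\le k<h$ and
$l_{k-2}\ge l_{k-1}\ge l_k$. Then a general member of $Y$ satisfies
\[
 L_k\cap\mm^{-1}L_{2h-k+1}\subset L_{k+1}.
\]
\end{lem}

\begin{proof}
The pairing induces a symplectic form $\omega$ on the $\FF$-vector space
$\Omega=L_{k-1}/L_{2h-k+1}$. Let $A\subset A'$ be the images of $L_{2h-k}$ and
$L_{2h-k-1}$. They have dimensions $l_{k-1}$ and $l_{k-1}+l_k$. The images of
$L_k$ and $L_{k+1}$ are $A^\perp$ and $A'^\perp$. Inside $\Omega$ put
\[
 S=\ker\Phi\cap\ker V,\qquad R=\Phi\Omega+V\Omega,\qquad
 D=\Phi\Omega\cap V\Omega .
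\]
Then $A\subset S=R^\perp$ and $D^\perp=\ker\Phi+\ker V$. By
Lemma~\ref{lem-slide} we have $L_{k-1}=\mm L_{k-2}+L_k$. Since
$tL_{k-2}\subset L_{2h-k+1}$, it follows that $\Omega=D^\perp+A^\perp$. In
other words, $A\cap D=0$. Let $s$ be the generic dimension of $S\cap A^\perp$.
Taking orthogonal complements gives
\begin{equation}\label{eq-s}
 \dim S+\dim(A\cap R)=s+l_{k-1}.
\end{equation}

Suppose that the lemma fails, so that $S\cap A^\perp\not\subset A'^\perp$
generically. Consider the triples $(L_\bullet,z,y)$ with $L_\bullet\in Y$,
$z\in S\cap A^\perp$, $y\in A'$ and $\omega(z,y)\ne0$. They form an irreducible
set of dimension
\begin{equation}\label{eq-triples}
 \dim Y+s+l_{k-1}+l_k.
\end{equation}
Given a triple, put $B=A+\FF z$. Replace $A$ and $A^\perp$ by $B$ and
$B^\perp$. Replace each member $W$ of the layering between $A'$ and $A'^\perp$
by $W'=(W\cap z^\perp)+\FF z$. This operation preserves $\dim W$ and commutes
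with orthogonal complements. Since $\mm z=0$ and $R\subset z^\perp$, the result
$L'_\bullet$ is again a layering. Its layers $k-1$ and $k$ have dimensions
$l_{k-1}+1$ and $l_k-1$, and the other $l_i$ with $0\le i<h$ are unchanged. Let
$Y'$ be the family of all these $L'_\bullet$.

The pair $(L'_\bullet,y)$ determines $L_\bullet$, because $A=B\cap y^\perp$ and
$W=(W'\cap y^\perp)+\FF y$. The vector $z$ lies in $B$, which has dimension
$l_{k-1}+1$. As $\mm y\subset A$, the vector $y$ lies in
\[
 Q=\{y'\in\mm^{-1}B\mid\omega(\Phi y',y')=0\}.
\]
We claim that $\dim Q\le s+l_{k-1}$.

For $E=A$ or $E=B$, the map $y'\mapsto(\Phi y',Vy')$ is an injection
\[
 \mm^{-1}E/S\longrightarrow(E\cap\Phi\Omega)\oplus(E\cap V\Omega).
\]
It is linear if we twist the scalars on the two summands. The target has
dimension at most $\dim(E\cap R)+\dim(E\cap D)$. If $E\cap D\ne0$, then $E=B$
and $B\cap D$ is a line not contained in $y^\perp$. In that case
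$y\notin\ker\Phi+\ker V$, so $(\Phi y,0)$ is not in the image. In all cases we
obtain $\dim\mm^{-1}E\le\dim S+\dim(E\cap R)$. By \eqref{eq-s},
\[
 \dim\mm^{-1}A\le s+l_{k-1},\qquad\dim\mm^{-1}B\le s+l_{k-1}+1 .
\]
If $\mm^{-1}A=\mm^{-1}B$, the claim follows. Otherwise some $y'\in\mm^{-1}B$
has $\Phi y'$ or $Vy'$ outside $A=B\cap y^\perp$. Then $\omega(\Phi y',y)\ne0$
or $\omega(\Phi y,y')\ne0$. So the equation of $Q$ in $\mm^{-1}B$ is a non-zero
polynomial $\sum c_{ij}\sigma(\xi_i)\xi_j$ in the coordinates, and the claim
follows again.

Subtracting $\dim B$ and the bound for $\dim Q$ from \eqref{eq-triples}, we get
\[
 \dim Y'\ge\dim Y+l_k-l_{k-1}-1 .
\]
This says that $\operatorname{wt}(Y')\ge\operatorname{wt}(Y)$. But
$\sum l_i^2$ is larger for $Y'$, because $l_{k-1}\ge l_k$. This contradicts
extremality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-A}]
Choose a simple summand $N_0$ with $a_0\ge2$. Since $c_0$ and $d_0$ are
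coprime, $n_0\ge5$ and the slope is not $\frac12$. For $\GL_n$ we view $N_0$ as
a quotient of $N$. For $\GSp_{2g}$ we view it as a subisocrystal, which is then
isotropic.

It suffices to find an extremal family whose general member has a layer that
induces a layer of dimension at least two on $N_0$. Indeed, a general
refinement then induces a general flag in this layer. As minimal chains are
discrete, the induced chain is not minimal, and Proposition~\ref{prop-raise}
applies.

Let $Y$ be extremal, and let $l_c$ be maximal with $0\le c<h$. If
$l_c,\dots,l_{h-1}$ is not weakly decreasing, then Lemma~\ref{lem-slide}(2)
applies at its first ascent. Repeating this, we may assume that
$l_c\ge\dots\ge l_{h-1}$.

\emph{Case $G=\GL_n$.} By shifting the index before sorting, we may take $c=0$.
Lemma~\ref{lem-slide}(1) and descending induction give $L_k=\mm L_{k-1}+tL_0$
for $0<k<h$. In particular $L_1=\mm L_0$. The same relation holds for the
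images $\bar L_0,\bar L_1$ in $N_0$. If $\bar L_0/\bar L_1$ has dimension at
least two, we are done. Otherwise $\mm\bar L_0$ has colength less than $a_0$ in
$\bar L_0$. Then no minimal chain contains $\bar L_0$, and
Proposition~\ref{prop-raise} applies directly.

\emph{Case $G=\GSp_{2g}$.} The sequence $L_h,\dots,L_{2h}$ is a layering for
the form $t^{-1}\langle\ ,\ \rangle$, so both lemmas apply to this half of the
period as well. Put $c^*=2h-1-c$. We have $l_{2h-1-k}=l_k$, so $l_{c^*}$ is
maximal. After sorting the second half too, we have
\[
 l_c\ge\dots\ge l_{h-1}=l_h\le\dots\le l_{c^*}\ge\dots\ge
 l_{2h-1}=l_{2h}\le\dots\le l_{c+2h}.
\]
Take a general member and suppose that all layers of $L_\bullet\cap N_0$ have
dimension at most one. Call $k$ a \emph{jump} if
$L_k\cap N_0\ne L_{k+1}\cap N_0$. The distinct lattices $L_k\cap N_0$ form a
chain, which is the chain induced by every refinement. If it is not minimal,
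then Proposition~\ref{prop-raise} applies. So suppose that it is minimal.

If $k$ is a jump, then $\mm(L_k\cap N_0)\subset L_{k+2}$, because $a_0\ge2$.
For $h\le k<c^*$ this is impossible, since
$L_{k+1}=\mm^{-1}L_{k+2}\cap L_k$ by Lemma~\ref{lem-slide}(1).

Next suppose that there is a jump $k$ with $c+2\le k<h$, and take the largest
one. Since $2h-k<c^*$, none of $k+1,\dots,2h-k$ is a jump. Hence
\[
 \mm(L_k\cap N_0)\subset L_{k+1}\cap N_0\subset L_{2h-k+1},
\]
which contradicts Lemma~\ref{lem-push}.

So there is no jump in $[c+2,c^*-1]$. By symmetry there is none in
$[c^*+2,c+2h-1]$. This leaves at most four jumps in a period, whereas there are
$n_0\ge5$. This contradiction completes the proof.
\end{proof}

\section{The upper bound for staircase elements}\label{sect-stair}

\subsection{}
Let $b$ be staircase. Then $\pi$ is the multiset of heights of the simple
summands with slope in $(0,1)$. Put $D(b)=d_G(\mu,b)+\varepsilon(b)$.

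For $\GL_n$, order the summands by increasing slope. Then
$d_G(\mu,b)=\sum_{i<j}d_ic_j$. Two elements $m,m'$ of $\pi$ contribute
$\min(m,m')-1$ to this sum if both lie in $\pi^-$ or both lie in $\pi^+$, and
they contribute $1$ otherwise. So
\begin{equation}\label{eq-DGL}
 D(b)=\sum_{\{m,m'\}\subset\pi}\min(m,m').
\end{equation}
For $\GSp_{2g}$ one finds $d_G(\mu,b)=\sum(i-1)m_i+r+\iota r$, and so
\begin{equation}\label{eq-DSp}
 D(b)=2\sum_{i<j}m_j+\sum_i\bigl(\lfloor m_i/2\rfloor+1+2\iota\bigr)
 -\iota\cdot\#\{i\mid m_i=2\}.
\end{equation}

\begin{lem}[Brion \cite{Bri}]\label{lem-Brion}
Let a torus act linearly on a vector space $E$, with all weights in an open
half-space. Write $E=\bigoplus_\varrho E_\varrho$, where $E_\varrho$ collects
the weights on a ray $\varrho$. Every closed stable subset $Z\subset E$
satisfies $\dim Z\le\sum_\varrho\dim(Z\cap E_\varrho)$.
\end{lem}

\begin{proof}
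We recall the argument. For each $\varrho$ choose $\dim(Z\cap E_\varrho)$
homogeneous functions on $E_\varrho$ whose only common zero on
$Z\cap E_\varrho$ is $0$. View them as functions on $E$, and let $Z'\subset Z$
be their common zero set. Suppose that $0\ne z\in Z'$. Take an extremal ray
$\varrho$ of the cone spanned by the weights occurring in $z$. The component of
$z$ in $E_\varrho$ is non-zero and lies in the closure of the orbit of $z$.
Hence it lies in $Z'$, which is impossible. So $Z'\subset\{0\}$. Every
component of $Z$ contains $0$, so Krull's theorem gives the bound.
\end{proof}

\begin{prop}\label{prop-B}
If $b$ is staircase, then $\delta(b)\le\varepsilon(b)$.
\end{prop}

\begin{proof}
Choose $P=MU$ with $b\in M(\Fb)$ such that the graded pieces of the
corresponding flag are simple and have weakly increasing slopes. Then
$\langle\alpha,\nu\rangle\le0$ for all roots of $U$. Let
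$X_{v,y}(b)\ne\emptyset$. The chains induced on the graded pieces are minimal
by \ref{ssect-lattices}. So $y$ has length zero in $M$, and
Proposition~\ref{prop-Levi} gives $\dim X_{v,y}(b)=\dim Z_{v,y}$. We have to
show that $Z=Z_{v,y}$ has dimension at most $D(b)$.

Conjugating by $v$, we may assume that $v=1$. Extend the standard basis by
$e_{i+n}=te_i$, and write $ue_j=\sum_iu_{ij}e_i$ with $u_{ij}\in\FF$. Positions
$(i,j)$ are counted modulo $(n,n)$. We take $I$ to be defined by $u_{ij}=0$ for
$i<j$. The blocks of $M$ partition $\ZZ$ into $n$-periodic sets $C$, with
invariants $n_C,d_C,c_C$. These sets are totally ordered by $P$. We have
$ye_i=\pm e_{y(i)}$, where $y$ moves each element of $C$ forward by $d_C$
places in $C$.

Every point of $Z$ has a unique representative $u\in U(\Fb)$ with $u_{ij}=0$
for $i>j$. Since $yu$ and $t(yu)^{-1}$ preserve the standard lattices, we have
\begin{equation}\label{eq-band}
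 u_{ij}=0\ \text{ if }j>y(i),\qquad (u^{-1})_{ij}=0\ \text{ if }y(j)>i+n.
\end{equation}
In the symplectic case we also have
\begin{equation}\label{eq-sympl}
 (u^{-1})_{ij}=\pm u_{1-j,1-i}.
\end{equation}
The set $Z$ is closed in a finite product of affine root groups, and it is
stable under the connected centre of $M$. By Lemma~\ref{lem-Brion} it suffices
to bound the contribution of each ray.

\emph{Two blocks.} For $\GL_n$ the rays correspond to pairs of blocks $C<C'$.
On such a ray $u^{-1}=2-u$. So $u$ is determined by its entries at the
positions $(i,j)\in C\times C'$ with $i<j\le y(i)$ and $y(j)\le i+n$. For given
$j$ there are at most $d_C$ such positions, and for given $i$ there are at most
$c_{C'}$. The contribution is thus at most $\min(n_{C'}d_C,n_Cc_{C'})$. This is
$0$ if one of the slopes is $0$ or $1$, and $\min(n_C,n_{C'})$ otherwise.
Summing gives \eqref{eq-DGL}.

For $\GSp_{2g}$ put $C^*=1-C$. There are exactly $\iota$ blocks $C_0$ with
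$C_0=C_0^*$, and such a block has height two. Consider a pair $C<C'$ with
$C'\ne C^*$ in which neither block is $C_0$. It defines the same ray as
$C'^*<C^*$, and the preceding estimate applies to this ray. These rays give the
term $2\sum_{i<j}m_j$ of \eqref{eq-DSp}.

\emph{A block and its dual.} Each remaining ray belongs to a block $C<C^*$. It
involves the positions in $C\times C^*$ and, if $\iota=1$, those in
$C\times C_0$ and $C_0\times C^*$. By \eqref{eq-sympl}, the entries in
$C\times C_0$ determine those in $C_0\times C^*$. If $d_C=0$, then all entries
vanish. So let $d_C=1$ and $n_C=m$.

The condition $i<j\le y(i)$ leaves $2\iota$ positions in $C\times C_0$ and $m$
positions in $C\times C^*$. Once the entries in $C\times C_0$ are fixed, the
entries at $(i,j)\in C\times C^*$ and at $(1-j,1-i)$ determine each other by
\eqref{eq-sympl}. A position fixed by this involution has, up to translation,
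$i+j\in\{1,n+1\}$. Moreover $i$ must be the last element of $C$ before
$(i+j)/2$. So there are at most two fixed positions, and the contribution is at
most $\lfloor m/2\rfloor+1+2\iota$.

It remains to exclude the contribution $4$ when $m=2$ and $\iota=1$. If it
occurred, the two entries in $C\times C_0$ would be algebraically independent,
and both positions in $C\times C^*$ would be fixed. Write these positions as
$(i,j)$ and $(i',j')$ with $i+j=1$ and $i'+j'=n+1$. Then $i'=y(i)$ and
\[
 i<j<i'<j'<i+n .
\]
Write $C_0=\{k,k'\}+n\ZZ$ with $1\le k\le g$ and $k'=n+1-k$. If two elements of
$C_0$ lay between consecutive elements of $C$, then the second condition in
\eqref{eq-band} would kill the entry belonging to the later one. So $C_0$ and
$C$ alternate, which forces $j<k<i'$ and $j'<k'<i+n$. Now $j'>y(i)$ and
$y(j')=j+n>i+n$. Hence $u_{ij'}=(u^{-1})_{ij'}=0$, and therefore
\[
 0=u_{ik}u_{kj'}=\pm u_{ik}u_{i'k'}.
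\]
This is a relation between the two entries in $C\times C_0$, a contradiction.
Summing over all rays gives \eqref{eq-DSp}.
\end{proof}

\section{The lower bound}\label{sect-lower}

\subsection{}
Let $b$ be staircase. We call a chain \emph{tight} if for every $j\ge2$ it has
members $\Lambda^0\supset\dots\supset\Lambda^j=t\Lambda^0$ with the following
property: the ranks of $\Phi$ on the quotients $\Lambda^k/\Lambda^{k+1}$ add up
to $h_j(b)$, and the ranks of $V$ add up to $h_j^*(b)$. The members
$\Lambda^k$ need not be distinct.

\begin{lem}\label{lem-tight}
There is a constructible set of tight chains of dimension $D(b)$.
\end{lem}

\begin{proof}
First suppose that the slopes $0$ and $1$ do not occur. We add the simple
summands in order of increasing height. At each stage we have an isocrystal
$N'$ of rank $n'$, an integer $m\ge2$, and a family of sequences of lattices in
$N'$ with constant layer dimensions, such that
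\[
 L_k\supset L_{k+1}\supset\mm L_k,\qquad L_{k+m}=tL_k .
\]
In the symplectic case we also require $L_k^\vee=L_{1-k}$, so that the layers
$k$ and $-k$ are dual. Let $w$ be the dimension of the set of chains which
refine a member of the family. It is the dimension of the family plus a sum
over the layers modulo $m$. A layer of dimension $l$, or a pair of distinct
dual layers of dimension $l$, adds $\binom l2$. A self-dual layer adds $l^2/4$.
We use two operations.

\emph{Raising $m$ by one.} For $\GL_n$ we repeat a lattice. For $\GSp_{2g}$ and
odd $m$ we repeat $L_{(m+1)/2}$. For $\GSp_{2g}$ and even $m$ we insert a
lattice which runs over the Lagrangian subspaces of the layer $m/2$. In all
cases $w$ is unchanged.

\emph{Adding a summand of height $m$.} Let $\Gamma_\bullet$ be a minimal chain
in this summand. For $\GL_n$ we replace $L_k$ by $\Gamma_k\oplus L_k$, which
raises $w$ by $\sum l_k=n'$. For $\GSp_{2g}$ we add the dual summand as well,
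and we replace $L_k$ by $\Gamma_k\oplus L_k\oplus\Gamma_{1-k}^\vee$. The
contribution of a pair of layers grows by $2l+1$, and that of a self-dual layer
by $l+1$. So $w$ grows by $n'+\lfloor m/2\rfloor+1$.

We start with $N'=0$ and $m=2$, except when $G=\GSp_{2g}$ and $\iota=1$. In
that case let $N'$ be the whole part of slope $\frac12$, of rank $2s$. Choose a
self-dual lattice $L$ in it with $\Phi L=VL$, and start with $m=3$,
$L_0=L_1=L$ and $L_2=\Phi L$. Then $w=\binom s2$, which is the value of
\eqref{eq-DSp} for $N'$. (For supersingular $b$ we recover the superspecial
strata of \cite{GY}.) After all summands have been added, $w$ equals
\eqref{eq-DGL} or \eqref{eq-DSp}.

To check tightness, take the lattices present at the end of the stage $m=j$ and
follow them through the later operations. For $j=2$ in the exceptional case,
take $L$ and $\Phi L$. We get a direct sum of sequences of period $j$. On the
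part coming from the summands of height at most $j$, both operators vanish on
all layers. In a summand of height $m>j$ we have $j$ members of a minimal chain
which are distinct modulo $t^\ZZ$. If the slope is $1/m$, then the ranks of
$\Phi$ add up to $m-j$ and those of $V$ vanish. For the slope $1-1/m$ the roles
are exchanged. So the chains are tight.

In general we interlace these chains with fixed chains in the parts of slope
$0$ and $1$, self-dually in the symplectic case. Each summand of slope $0$ adds
one to $h_j(b)$ and to the total rank of $\Phi$. Each summand of slope $1$ adds
one to $h^*_j(b)$ and to the total rank of $V$.
\end{proof}

\begin{prop}\label{prop-C}
If $[b]\le[b']$ in $B(G,\mu)$ and $b'$ is staircase, then
$\delta(b)\ge\varepsilon(b')$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-tight} there is a $w\in\Adm(\mu)$ such that $X_w(b')$
contains a tight chain and has dimension at least $D(b')$. Let $b''\in IwI$ and
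$\Phi=b''\sigma$. The ranks in the definition of tightness depend only on $w$.
So suitable standard lattices $\Lambda^0,\dots,\Lambda^j$ satisfy
\[
 \sum_k\dim(\Phi\Lambda^k+\Lambda^{k+1})/\Lambda^{k+1}=h_j(b').
\]
The function $(L,L')\mapsto\dim(L+L')/L'$ is $\Phi$-invariant and satisfies the
triangle inequality. Hence $\Phi^j$ has rank at most $h_j(b')$ on
$\Lambda^0/t\Lambda^0$.

On the other hand, filter the isocrystal of $b''$ with simple graded pieces. By
right exactness, the cokernel of $\Phi^j$ on $\Lambda^0/t\Lambda^0$ has
dimension at most $\sum\min(n_i'',jd_i'')=n-h_j(b'')$. Thus
$h_j(b'')\le h_j(b')$. The same argument with $V$ gives
$h_j^*(b'')\le h_j^*(b')$. By \eqref{eq-order}, $[b']$ is the generic class of
$IwI$. So \ref{ssect-facts}(a) gives
$\ell(w)\ge D(b')+\langle2\rho,\nu_{b'}\rangle$.

By \ref{ssect-facts}(b) we can choose a point of $\overline{IwI}\cap[b]$. Start
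with $\overline{IwI}$. As long as the generic class is not $[b]$, pass to an
irreducible component of the non-generic locus which contains this point. By
\ref{ssect-facts}(c), each step lowers the dimension by one, and there are at
most $\ell(b,b')$ steps. Using \ref{ssect-facts}(a) again, we obtain
\begin{align*}
 \dim X(\mu,b)&\ge D(b')+\langle2\rho,\nu_{b'}-\nu_b\rangle-\ell(b,b')\\
 &=D(b')+d_G(\mu,b)-d_G(\mu,b').\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The set $B(G,\mu)$ is finite. So Proposition~\ref{prop-A} yields a staircase
class $[b']\ge[b]$ with $\delta(b)\le\delta(b')$. By \ref{ssect-hull} we have
$[b]\le[\hat b]\le[b']$. Applying Propositions~\ref{prop-B} and \ref{prop-C}
alternately, we get
\[
 \delta(b)\le\delta(b')\le\varepsilon(b')\le\delta(\hat b)
 \le\varepsilon(\hat b)\le\delta(b).
\]
Hence $\delta(b)=\varepsilon(\hat b)=\varepsilon(b)$.
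\end{proof}

\section{Application to Shimura varieties}

\subsection{}
Let $p>2$, $F=\mathbb Q_p$ and $G=\GSp_{2g}$. Let $\Acal_{g,I}$ be the special
fibre of the Siegel modular variety with Iwahori level at $p$. By the almost
product structure \cite{HK}, the Newton stratum $\Acal_{g,I}^{[b]}$ has
dimension $\dim X(\mu,b)+\langle2\rho,\nu_b\rangle$. Theorem~\ref{thm-main}
therefore gives the following counterpart of the formula in \cite{Ham} for very
special level.

\begin{cor}\label{cor-Siegel}
For every $[b]\in B(\GSp_{2g},\mu)$ we have
\[
 \dim\Acal_{g,I}^{[b]}
 =\langle\rho,\mu+\nu_b\rangle-\tfrac12\defect(b)+\varepsilon(b).
\]
\end{cor}

\end{document}
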